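\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RSP}{W$k$S-RSP}
\newcommand{\poly}{\operatorname{poly}}

\title{The Leading Constant of Weighted $k$-server\\ with a Revealed Service Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-server problem with a revealed service pattern (\RSP), the metric is uniform and the adversary announces when each of its servers moves, but not where. Ayyadevara, Chiplunkar, and Sharma (2024) introduced this problem and placed its randomized competitive ratio between $\Omega(2^k)$ and $2^{O(k^2)}$. The upper bound has since been lowered to $20^k$ (Hwang, 2026).

We determine the ratio up to a factor $1+o(1)$. It is $(0.09098\ldots+o(1))\cdot2^k$, with an explicit constant. Both sides are new: our algorithm achieves this ratio for all weights, and our lower bound exceeds the previous one by a factor of about $1.397$. The constant comes from a game between the two heaviest servers, and the hard instances keep the ratio of their weights bounded.
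\end{abstract}

\section{Introduction}

In the $k$-server problem~\cite{MMS}, points of a metric space are requested one at a time, and each request must be covered by one of $k$ servers. The cost is the total distance traveled. An online algorithm is judged by its competitive ratio~\cite{ST}, and throughout this paper the adversary is oblivious. On uniform metrics the problem is paging, whose competitive ratio is $k$ for deterministic algorithms~\cite{ST} and $\Theta(\log k)$ for randomized ones~\cite{FKL}.

\subsection{Weighted $k$-server}

Now let the servers have weights $w_1\le\dots\le w_k$, so that moving server $\ell$ in a uniform metric costs $w_\ell$. The competitive ratio of the problem is the supremum over the weights and the number of points. For deterministic algorithms it is doubly exponential in $k$, by Fiat and Ricklin~\cite{FR} and Bansal, Eli\'a\v{s}, and Koumoutsos~\cite{BEK}. For randomized algorithms, Ayyadevara and Chiplunkar~\cite{AC} proved a lower bound of $\Omega(2^k)$.

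Ayyadevara, Chiplunkar, and Sharma~\cite{ACS} split the problem into choosing when servers move and choosing where they go. The second task is \RSP. Their main theorem is a $2^{O(k^2)}$-competitive algorithm for it. They also extended the lower bound of~\cite{AC} to \RSP, and asked for the gap to be closed. Later, Bijoy, Mondal, and Chiplunkar~\cite{BMC} obtained the ratio $2^{O(k^2)}$ for weighted $k$-server itself, and Hwang~\cite{Hwang} improved this to $20^k$. These algorithms also apply to \RSP, since they may ignore the pattern.

\subsection{Our Contributions}

Let $n_0=1$ and $n_\ell=\lfloor(n_{\ell-1}+2)^2/4\rfloor$, the sequence used in~\cite{BEK,AC,ACS}. Define
\[
c=\lim_{\ell\to\infty}2^{-\ell}\ln n_\ell\approx0.13021 .
\]
In this notation the lower bound of~\cite{ACS} is $(c/2+o(1))2^k$. Let $R=2.79486\ldots$ be the unique number greater than $1$ that satisfies
\begin{equation}\label{eq:R}
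\int_0^2\frac{dx}{R-\min\{1,2-x\}}=\frac1{R-1}+\ln\frac R{R-1}=1 .
\end{equation}

\begin{theorem}\label{thm:upper}
For all weights, \RSP\ has a randomized algorithm with competitive ratio at most $\frac{Rc}{4}\,2^k+2^{k/2}\poly(k)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
The randomized competitive ratio of \RSP\ is at least $\left(\frac{Rc}{4}-o(1)\right)2^k$.
\end{theorem}

Thus the ratio is $(Rc/4+o(1))2^k$, where $Rc/4\approx0.09098$.

Here is where~\eqref{eq:R} comes from. The lightest $k-2$ servers can simulate a request to a set of $K=n_{k-2}$ points, which one of the two heaviest servers must hit. The heaviest server then has about $K^2$ plausible positions. While $K^x$ of them remain, a typical one can be paired with about $K^{\min\{1,2-x\}}$ positions of the second server. The algorithm must decide how long to keep moving the second server before abandoning the position of the first, and~\eqref{eq:R} expresses the optimal trade-off.

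Section~\ref{sec:reduction} reduces Theorem~\ref{thm:upper} to such hitting problems, for groups of servers with comparable weights. Section~\ref{sec:hit} solves them. Theorem~\ref{thm:lower} is proved in Appendix~\ref{sec:lower}.

Several ingredients come from earlier work. Keeping the heaviest server at a uniformly random feasible position is the idea of~\cite{ACS}. Lemma~\ref{lem:cert} sharpens the dichotomy theorem of~\cite{BEK}, using a counting argument that goes back to Erd\H{o}s and Gallai~\cite{EG}. Lemma~\ref{lem:revive} is a form of the shrinking dartboard method~\cite{GVW}, which Hwang also uses. Lemma~\ref{lem:combine} is a standard way of combining algorithms~\cite{BB}. Using a different learning rate at each level is familiar from task systems on trees~\cite{BCLL,CL}. The lower bound uses the set system of~\cite{BEK}, and its trade-off resembles that of unfair task systems~\cite{Seiden}.

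\section{Preliminaries}

We take the set $U$ of points to be infinite; adding points that are never requested does not help an algorithm.

\subsection{Service Patterns and Feasibility}

As in~\cite{BEK,ACS}, a (hierarchical) \emph{service pattern} consists of $k$ partitions of time into intervals, called \emph{levels}, where level $\ell$ refines level $\ell+1$. If level $\ell$ has $N_\ell$ intervals, the \emph{cost} of the pattern is $\sum_\ell w_\ell N_\ell$. A \emph{labeling} assigns a point to every interval. It is \emph{feasible} if each request is the label of some interval containing it. We regard single time steps as intervals of level $0$, and we allow \emph{void} requests, which need no service.

\begin{definition}
Let $S$ be a finite set of points. An interval of level $0$ is \emph{$S$-feasible} if its request is void or belongs to $S$. An interval of level $\ell\ge1$ is \emph{$S$-feasible} if, for some point $p$, all the level-$(\ell-1)$ intervals inside it are $(S\cup\{p\})$-feasible. An unfinished interval is judged by its requests so far.
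\end{definition}

The recurrence for $n_\ell$ gives $n_\ell/4\ge(n_{\ell-1}/4)^2$ and $n_\ell/4+1\le(n_{\ell-1}/4+1)^2$. Hence the limit $c$ exists and lies between $2^{-\ell}\ln(n_\ell/4)$ and $2^{-\ell}\ln(n_\ell/4+1)$ for every $\ell$. In particular $\ln n_\ell=c2^\ell+O(1)$, and $n_6=16641$ gives the stated value of $c$.

\subsection{Problem Definitions}

\begin{definition}[\RSP~\cite{ACS}]
With each request, the algorithm is told which levels start a new interval. The pattern always has a feasible labeling. The algorithm must cover each request, and it is \emph{$\alpha$-competitive} if its expected cost is at most $\alpha$ times the cost of the pattern.
\end{definition}

\begin{definition}[Hitting problem]
There are $d$ servers with weights $v_1\le\dots\le v_d$. A request is a finite list of sets, each of at most $K$ points, and it is served when every set in the list contains a server. A $d$-level pattern is revealed as above. It has a labeling whose current labels serve every request, and the algorithm again competes with the cost of the pattern.
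\end{definition}

The hitting problem is a weighted, revealed-pattern version of the metrical service systems with multiple servers studied in~\cite{CV}.

\section{The Reduction to Hitting Problems}\label{sec:reduction}

We first show that the lightest $\ell$ servers constrain the others only through sets of size $n_\ell$.

\begin{lemma}[Certificates]\label{lem:cert}
Suppose a level-$\ell$ interval $J$ is not $S$-feasible. Then there is a set $P$ of at most $n_\ell$ points requested in $J$ such that $P\cap S=\emptyset$, and $P\cap T\ne\emptyset$ whenever $J$ is $T$-feasible.
\end{lemma}

\begin{proof}
For $\ell=0$, take the requested point. Let $\ell\ge1$. For every point $p$, some level-$(\ell-1)$ interval in $J$ is not $(S\cup\{p\})$-feasible, and induction gives a set for it that avoids $S\cup\{p\}$. These sets have no common point. Take a minimal subfamily $P_1,\dots,P_s$ with no common point, and let $P$ be its union.

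By minimality, for every $i$ some point $y_i$ lies in all the sets except $P_i$. Each set contains $s-1$ of these points, so
\[
|P|\le s+s(n_{\ell-1}-s+1)=s(n_{\ell-1}+2-s)\le n_\ell .
\]
Finally, suppose $J$ is $T$-feasible with label $q$. Every $P_i$ meets $T\cup\{q\}$, and some $P_i$ avoids $q$. That set meets $T$.
\end{proof}

The next theorem is proved in Section~\ref{sec:hit}. Put $\rho_2=R$, $\rho_3=2R$, and $\rho_d=d(d+1)/2$ for all other $d$.

\begin{theorem}\label{thm:hit}
Suppose $d\le k$, $3\le K\le n_k$, and $v_{j+1}\le8^kv_j$ for all $j$. Then the hitting problem has a randomized algorithm whose expected cost, from any initial configuration, is at most $\rho_d\ln K+\poly(k)\sqrt{\ln K}$ times the cost of the pattern.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $k$ is large. Split the servers into \emph{clusters} at every index $\ell$ with $w_{\ell+1}>8^kw_\ell$. For a cluster $m+1,\dots,m+d$, take $K=\max\{3,n_m\}$. Since $\rho_d2^{-d}\le R/4$ for every $d$, the ratio in Theorem~\ref{thm:hit} is at most a number $G=(Rc/4)2^k+2^{k/2}\poly(k)$ that is the same for all clusters. We show by induction on the number of clusters that \RSP, with void requests allowed, has a $(G+1)$-competitive algorithm.

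Let $m+1,\dots,m+d$ be the heaviest cluster. At each time, give it the list of all certificates of the current level-$m$ interval. By Lemma~\ref{lem:cert}, a set $T$ hits this list exactly when the interval is $T$-feasible. So the top $d$ levels form a valid hitting instance. Run Theorem~\ref{thm:hit} on it and let $Z$ be the cost. If $m=0$, we are done.

Otherwise, make void every request that this cluster covers, and cut the lowest $m$ levels whenever the cluster moves. The result is a valid instance for the lightest $m$ servers, which we serve recursively with fresh randomness. The cuts add at most $kw_mZ/w_{m+1}\le k8^{-k}Z$ to the cost of its pattern. Let $C_{\rm low}$ and $C_{\rm high}$ be the original costs of the lowest $m$ and the highest $d$ levels. The total expected cost is at most
\[
(G+1)C_{\rm low}+\bigl(1+(G+1)k8^{-k}\bigr)G\,C_{\rm high}\le(G+1)(C_{\rm low}+C_{\rm high}).\qedhere
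\]
\end{proof}

\section{Competing in the Hitting Problem}\label{sec:hit}

Section~\ref{sec:trials} develops the tools for Theorem~\ref{thm:hit}. Section~\ref{sec:general} proves the bound $d(d+1)/2$ for every $d$, and the last two subsections improve it for $d=2$ and $d=3$. We use the following conventions.
\begin{itemize}
\item $\Lambda=\ln K$, $V_j=v_1+\dots+v_j$, and $M=2^{10k^2}$. Thus $V_d\le\sqrt M\,v_1$.
\item We cut all levels whenever a level-$d$ interval has accumulated $M$ level-$1$ intervals. This multiplies the cost of the pattern by at most $1+M^{-1/2}$. The resulting level-$d$ intervals are \emph{rounds}, and we treat each round separately. A round has $N_j$ intervals of level $j$, where $M\ge N_1\ge\dots\ge N_d=1$.
\item A term is \emph{negligible} if its total over a round is at most $\poly(k)\sqrt\Lambda\sum_jv_jN_j$. We write $\lesssim$ for an inequality that holds up to negligible terms. In particular, a factor $1+O(\Lambda^{-1/2})$ in our cost bounds can be ignored.
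\item Sets are ordered by arrival. For a level-$1$ interval $I$, the first set of $I$ that is disjoint from $S$ is denoted by $P_I(S)$.
\end{itemize}

\subsection{Algorithms That May Quit}\label{sec:trials}

\begin{definition}
A \emph{trial} is a randomized online algorithm that may quit. It processes each request in one or more steps, and it must serve every request that it survives. Let $A(t)$ be the probability that it survives step $t$. The trial has \emph{price} $\lambda$ if its expected cost in every step $t$ is at most $\lambda(A(t-1)-A(t))$.
\end{definition}

The condition is linear. So a random choice among trials of price $\lambda$ has price $\lambda$, and so does a sequence of such trials. A trial of price $\lambda$ can make a move of expected cost $v$ if it first pays a \emph{toll}, that is, quits with probability $v/(\lambda+v)$.

\begin{lemma}[Revival]\label{lem:revive}
Consider a trial of price $\lambda$ whose servers have total weight $V$.
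\begin{enumerate}
\item For $0<\alpha\le1$, there is a trial of price $(\lambda+V)/\alpha-V$ with survival probability $A(t)^\alpha$.
\item There is an algorithm that does not quit while $A(t)>0$, and has expected cost at most $(\lambda+V)\ln(1/A(t))$.
\end{enumerate}
Both have the same state distribution as the given trial, conditioned on survival.
\end{lemma}

\begin{proof}
Run the trial, and put $\theta=A(t)/A(t-1)$. If the trial quits in step $t$, then with probability $(\theta^\alpha-\theta)/(1-\theta)$ replace its state by a fresh sample conditioned on surviving step $t$. A replacement costs at most $V$. Given survival up to step $t$, the expected cost of that step is therefore at most
\begin{equation}\label{eq:step}
(\lambda+V)(1-\theta)-V(1-\theta^\alpha).
\end{equation}
The first claim follows from $1-\theta\le(1-\theta^\alpha)/\alpha$. For the second, take $\alpha=0$ and use $1-\theta\le\ln(1/\theta)$.
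\end{proof}

\begin{lemma}[Combination]\label{lem:combine}
Suppose each of $N$ algorithms works until a time determined by the input, and let $\lambda>0$. There is an algorithm with expected cost at most $(1+V_d/\lambda)C+(\lambda+V_d)\ln N$, where $C$ is the expected cost of any one of them that works to the end.
\end{lemma}

\begin{proof}
Choose one of the algorithms uniformly, pay a toll for its expected cost in each step, and quit if it stops working. This trial has price $\lambda$ and survives with probability at least $e^{-C/\lambda}/N$. Apply Lemma~\ref{lem:revive}.
\end{proof}

Taking $\lambda=\sqrt\Lambda\,V_d$ shows that, at negligible cost, we may assume one piece of \emph{advice} per round with $M^{O(1)}$ possible values.

We will apply Lemma~\ref{lem:revive} level by level. Positive numbers $u_1\le\dots\le u_d$ are called \emph{rates} if $\sum_jv_j/u_j\le1$. Given rates, put
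\[
\lambda_j=u_j\Bigl(\frac1M+\sum_{i\le j}\frac{v_i}{u_i}\Bigr)-V_j\ \ge\ \frac{v_1}M .
\]
A \emph{$j$-trial} is a trial of price $\lambda_j$ that moves only servers $1,\dots,j$, the behavior of the other servers being fixed. Its \emph{loss} is $u_j\ln(1/A)$, where $A$ is its final survival probability. The following rules are immediate.
\begin{itemize}
\item Lemma~\ref{lem:revive} with $\alpha=u_j/u_{j+1}$ \emph{promotes} a $j$-trial to a $(j+1)$-trial with the same loss.
\item A guess made by a $j$-trial that is correct with probability $\pi$ adds at most $u_j\ln(1/\pi)$ to the loss.
\item A toll is survived with probability $M^{-O(1)}$, so it adds $O(u_j\log M)$ to the loss. Whenever we say that a trial moves a server, it pays a toll.
\item A $d$-trial yields an algorithm whose expected cost is at most $1+1/M$ times its loss.
\end{itemize}
All our rates satisfy $u_j\le\poly(k)\sqrt\Lambda\,v_j$. Hence a loss of $O(u_j\log M)$ per level-$j$ interval is negligible.

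\subsection{Any Number of Servers}\label{sec:general}

A \emph{branch} of a level-$1$ interval $I$ is a sequence $(y_1,\dots,y_h)$ such that $y_g\in P_I(\{y_1,\dots,y_{g-1}\})$ for every $g$. Each $y_g$ can be specified in advance by its \emph{rank} in that set, a number in $\{1,\dots,K\}$, and it becomes known when the set arrives.

Suppose the labels $p_1,\dots,p_d$ hit every set of $I$. Starting from the empty branch, append labels until the branch hits every set of $I$. We obtain a branch $(p_{j_1},\dots,p_{j_h})$ with distinct indices, the \emph{trace} of the labeling in $I$. At every moment, the points of the trace whose sets have arrived hit all the sets of $I$ so far.

\begin{lemma}\label{lem:static}
For any rates there is a $d$-trial whose loss on a round is $\lesssim\Lambda\bigl(\sum_jju_jN_j-u_1N_2\bigr)$, where $N_2=0$ if $d=1$.
\end{lemma}

\begin{proof}
Server $j$ follows one \emph{instruction} in each level-$j$ interval. An instruction is either blank, or it names a level-$1$ interval $I$, distinct indices $j_1,\dots,j_h=j$, and a rank for every $g$ with $j_g\le j$. It is decoded into a branch of $I$ as the sets arrive. The point $y_g$ is read from its rank if $j_g\le j$, and is the position of server $j_g$ otherwise. Heavier servers act first. When $y_h$ becomes known, server $j$ moves there. If decoding fails, nothing happens. Server $1$ has one more instruction, \emph{copy}: it moves to the point that the instruction of server $2$ decodes for index $1$.

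Draw an instruction by choosing everything except the ranks uniformly, and then choosing the ranks uniformly. An instruction with $s$ ranks has probability at least $M^{-2}K^{-s}$. Given the instructions of the heavier servers, our $j$-trial draws and follows those of server $j$, and runs the promoted $(j-1)$-trial. The $1$-trial quits when a request is not served.

Fix a feasible labeling. In a level-$j$ interval, the \emph{correct} instruction describes the first trace containing index $j$, up to that index, and is blank if there is no such trace. By downward induction on $j$, correct instructions bring each server to its label no later than any trace needs it. So they serve every request. A correct instruction for server $j$ has at most $j$ ranks, which gives loss $\lesssim\Lambda\sum_jju_jN_j$.

Each level-$2$ interval saves a further $u_1\Lambda$. Either its instruction has at most one rank, which saves $u_2\Lambda$, or it has two, in which case one instruction of server $1$ can be replaced by copy.
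\end{proof}

Consider the greatest convex minorant of the points $(j(j+1)/2,V_j)$ for $0\le j\le d$, and let $s_1\le\dots\le s_d$ be its successive slopes. Then $\sum_{i\le j}is_i\le V_j$ for every $j$. Summing over the linear pieces gives $\sum_jv_j/s_j=d(d+1)/2$. Thus $u_j=s_j\,d(d+1)/2$ are rates. Since $N_j$ is nonincreasing, summation by parts gives $\sum_jjs_jN_j\le\sum_jv_jN_j$. This proves Theorem~\ref{thm:hit} for $d\notin\{2,3\}$.

\subsection{Two Servers}\label{sec:two}

Scale the weights so that $v_1=1$ and $v_2=\beta$. Within a level-$1$ interval, the \emph{pool} is the intersection of the sets so far. While the pool is nonempty, the \emph{backup algorithm} keeps server $1$ at a uniformly random point of it, at expected cost at most $\Lambda+2$.

If the pool never empties, the interval eliminates no position of server $2$, so we cannot afford to move that server much. We do not know in advance whether this will happen. The next lemma covers both outcomes.

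\begin{lemma}[Backup]\label{lem:backup}
Consider a trial of price $\lambda$ for one level-$1$ interval, and put $u=\lambda+V_2+1$. Let $C$ be the expected cost of running it and then returning server $2$ to its initial position. There is an algorithm with the following properties.
\begin{enumerate}
\item If the pool empties and the final survival probability $A$ is positive, its expected cost is at most $u\ln(1/A)$. It ends in the state distribution of the trial, conditioned on survival.
\item If the pool does not empty, its expected cost, including the return of server $2$, is at most $C+1+(1+\beta/u)(\Lambda+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_t$ be the expected cost of the backup algorithm in step $t$, with $a_t=\infty$ once the pool is empty. Define $B(0)=1$ and
\[
B(t)=\max\{A(t),\,B(t-1)e^{-a_t/u}\},\qquad x_t=\frac{A(t)}{B(t)},\qquad \delta_t=\ln\frac{B(t-1)}{B(t)}\le\frac{a_t}u .
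\]
After step $t$, with probability $x_t$ the algorithm follows a copy of the trial conditioned on survival. Otherwise it follows an independent run of the backup algorithm. To maintain this, it switches to the backup whenever its copy quits, at cost at most $1$. It then starts a fresh conditioned copy, at cost at most $V_2$, with total probability
\[
y_t=A(t)/B(t)-A(t)/B(t-1)\le x_t\delta_t .
\]
Following the backup costs at most $(1-x_t)a_t$ in step $t$. If $x_t<1$, then $a_t=u\delta_t$. So this cost plus $uy_t$ is at most $u\delta_t$.

In the first case, $x_t=1$ at the end. Hence the expected number of quits is $\sum_ty_t$, and the copies cost at most $\lambda\sum_ty_t$. The total cost is at most $u\sum_t\delta_t=u\ln(1/A)$.

In the second case, the first copy accounts for at most $C+1$. Each later copy accounts for at most $V_2+\lambda+1+\beta=u+\beta$ in expectation. The total is at most $C+1+(u+\beta)\sum_t\delta_t$, and $u\sum_t\delta_t\le\Lambda+2$.
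\end{proof}

Define
\[
r(x)=\min\bigl\{1,\max\{2-x,\Lambda^{-1/2}\}\bigr\},\qquad
f(x)=\max\Bigl\{\frac{\beta R}{R-r(x)},\ \beta+1\Bigr\}.
\]

\begin{lemma}\label{lem:interval}
Suppose server $2$ is uniformly distributed on a set $Q$ of size $K^x$. Let $Q'\ne\emptyset$ consist of the points of $Q$ that are feasible labels of server $2$ for the next level-$1$ interval $I$. Then $I$ can be served so that server $2$ ends uniformly distributed on $Q'$, at expected cost $\lesssim R\Lambda+f(x)\ln(|Q|/|Q'|)$.
\end{lemma}

\begin{proof}
Write $r=r(x)$. Use the rates $u_2=f(x)$ and $u_1=\min\{R/r,u_2\}$, and put $\alpha=u_1/u_2$. We look for a $2$-trial that, for every $p\in Q'$, ends alive with server $2$ at $p$ with probability at least
\begin{equation}\label{eq:mass}
(1-M^{-2})\bigl(M^{O(1)}K^r\bigr)^{-\alpha}/|Q| .
\end{equation}
When the end of $I$ is announced, we \emph{trim} the trial: it quits with suitable probabilities so that each $p\in Q'$ keeps exactly this probability, and other points keep none. Its loss is then $\lesssim u_1r\Lambda+u_2\ln(|Q|/|Q'|)$, which is the required bound.

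If $|Q|\le K$, then $r=1$. With server $2$ at $p$, let server $1$ guess a point of $P_I(\{p\})$. Promoting this $1$-trial gives~\eqref{eq:mass}, and Lemma~\ref{lem:revive} finishes the proof. From now on let $|Q|>K$, so that $K^r\ge K^2/|Q|$.

\emph{Windows.} A point $y$ of the first set leaves the pool when $P_I(\{y\})$ arrives. For $0\le i\le\log_2K$, \emph{window $i$} consists of the points that leave when the size of the pool, just before that set, is in $(2^{-i-1}K,2^{-i}K]$. The window \emph{closes} when this size first becomes at most $2^{-i-1}K$. At that moment we know the graph $G_i$ that joins each $y$ in the window to all points of $P_I(\{y\})$. It has at most $2^{-i}K^2$ edges. Let $d_i(p)$ be the degree of $p$ in $G_i$.

If the pool empties, then every pair that hits all sets of $I$ is an edge of some $G_i$, because one of its points lies in the first set.

To \emph{wait for window $i$}, server $1$ takes a uniformly random point of the first set and quits if that point leaves the pool. It does this up to, but excluding, the request in which the window closes. For a nonempty window, it survives with probability at least $2^{-i}M^{-O(1)}$.

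\emph{The trial.} Let $D=M^{\kappa}K^r$, where $\kappa$ is a sufficiently large absolute constant. With probability $1-M^{-2}$ we run the first procedure below, and otherwise the second. Both quit if a request is not served or a prescribed choice is impossible.
\begin{enumerate}
\item Leave server $2$ at its position $p$, and run the promotion of the following $1$-trial. Choose $i$ uniformly subject to $2^i\le D$, and wait for window $i$. Quit if $2^id_i(p)>D$. Otherwise move server $1$ to a uniformly random neighbor of $p$ in $G_i$.
\item Choose $i$ uniformly, and run the promoted $1$-trial that waits for window $i$. Move server $2$ to a random endpoint $p$ of a uniformly random edge of $G_i$. Then run the promoted $1$-trial that guesses a neighbor of $p$ in $G_i$.
\end{enumerate}

Suppose the pool empties, and let $p\in Q'$. Some edge at $p$, in some $G_i$, hits all sets of $I$. If $2^id_i(p)\le D$, the first procedure gives~\eqref{eq:mass}. Otherwise, the second ends alive with server $2$ at $p$ with probability at least
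\[
M^{-O(1)}\cdot2^{-i\alpha}\cdot\frac{2^id_i(p)}{K^2}\cdot d_i(p)^{-\alpha}
\ \ge\ M^{-O(1)}\frac{D^{1-\alpha}}{K^2}\ \ge\ \frac{D^{-\alpha}}{|Q|}.
\]
The last step uses that the hidden exponent does not depend on $\kappa$. So~\eqref{eq:mass} holds in both cases.

\emph{Adding the backup.} Regard the trial as having price $(1+1/M)u_2-V_2$. If $u_2<\sqrt\Lambda$, first apply Lemma~\ref{lem:revive} with exponent $u_2/\sqrt\Lambda$. Now apply Lemma~\ref{lem:backup}, trimming only if the pool empties. Its parameter $u$ is at least $u_2$ and equals $(1+O(\Lambda^{-1/2}))\max\{u_2,\sqrt\Lambda\}$. If the pool empties, the cost is therefore $\lesssim$ the loss computed above.

Suppose the pool does not empty, so that $Q'=Q$. We claim that $C\lesssim r\Lambda$. If $u_2<\sqrt\Lambda$, then $C=O(\sqrt\Lambda)$, because a trial's expected cost is at most its price. Otherwise, the second procedure contributes $O(\beta M^{-2})$. In the first procedure, the survival probability of the $1$-trial is always either zero or at least $M^{-O(1)}/D$. Summing~\eqref{eq:step} shows that its promotion costs at most $(\lambda_1+1)(\ln D+O(\log M))\lesssim r\Lambda$. This proves the claim. Since $\beta/u\le1-r/R$, the total cost is
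\[
\lesssim(r+2-r/R)\Lambda\le(3-1/R)\Lambda<R\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit} for $d=2$]
Let $\Phi(x)=\int_0^xf$. Use the backup algorithm until the first time in the round that a pool empties. If this never happens, we are done. Otherwise, at most $2K^2$ ordered pairs hit all sets of the current interval. For the rest of that interval, use the $2$-trial that guesses one of them, with rates $u_1=u_2=\beta+1$.

Let $Q$, of size $K^x$, be the set of labels of server $2$ that are feasible at the end of this interval. The interval costs
\[
\lesssim\Lambda+(\beta+1)(2-x)\Lambda\lesssim\Lambda\bigl(1+\Phi(2)-\Phi(x)\bigr).
\]
Move server $2$ to a uniformly random point of $Q$, and use Lemma~\ref{lem:interval} for all later intervals. Since $f$ is nonincreasing, each of them costs $\lesssim\Lambda(R+\text{the decrease of }\Phi)$. So the round costs $\lesssim\Lambda(R(N_1-1)+1+\Phi(2))$.

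We have $f\le\beta R/(R-r)+1-r/(R-r)$. By~\eqref{eq:R}, this gives $\Phi(2)\le R\beta+4-R+O(\beta\Lambda^{-1/2})$. As $5-R<R$, the round costs $\lesssim R\Lambda(N_1+\beta)$.
\end{proof}

\subsection{Three Servers}

Here we need to improve the coefficient $6$ from Section~\ref{sec:general} to $\rho=2R$. Note that $5.589<\rho<5.59$.

First suppose $v_2\le3.8v_1$. Put
\[
s_2=\min\{V_2/2,V_3/5\},\qquad s_1=\min\{v_1,s_2\},\qquad s_3=(V_3-2s_2)/3 .
\]
Then $s_1\le s_2\le s_3$, and $\sum_jv_j/s_j=6-s_1/s_2\le6-2/4.8<\rho$. So $u_j=\rho s_j$ are rates. The partial sums of $s_1,\ 2s_2-s_1,\ 3s_3$ are at most $V_1,V_2,V_3$. Lemma~\ref{lem:static} and summation by parts give the theorem.

From now on, scale the weights so that $v_2=1$ and $v_3=\beta$, and assume $v_1<1/3.8$. Define
\[
\psi=\begin{cases}\max\{2.16\beta,\ 1.22(1+\beta)\}&\text{if }\beta\le14,\\ 2\beta+2.25&\text{if }\beta>14.\end{cases}
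\]

\begin{lemma}[Finishing]\label{lem:finish}
Suppose we know $N$ points, one of which is a feasible label of server $3$ for the rest of the round. If the rest has $N_1'$ and $N_2'$ intervals of levels $1$ and $2$, it can be served at expected cost $\lesssim\psi\ln N+\Lambda(\rho v_1N_1'+\min\{\rho,2\psi\}N_2')$.
\end{lemma}

\begin{proof}
Consider the $3$-trial that guesses the label, and runs the promoted two-server trial of Lemma~\ref{lem:static} on the sets that miss it.

If $\beta\le14$, use the rates $(\rho v_1,\min\{\rho/2,\psi\},\psi)$. They are valid because $3/\rho+1/2.16<1$ and $1/\rho+1/1.22<1$.

If $\beta>14$ and $v_1\ge1/8$, use $(\rho v_1,\rho(1+v_1)/2,2\beta)$. These are valid because $25/(9\rho)<1/2$, and they satisfy $2u_2-u_1=\rho$.

In the remaining case $2V_3\le\psi$. Instead of the trial above, run the algorithm of Section~\ref{sec:two} for each possible label, as long as that label is feasible. Combine these runs by Lemma~\ref{lem:combine} with $\lambda=V_3$.
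\end{proof}

It remains to reduce the number of possible labels to about $K^2$. Fix a level-$2$ interval $J$. Its \emph{pool} is the set of labels of server $2$ with which $J$ is feasible so far without using server $3$.

\begin{lemma}[Waiting]\label{lem:wait}
Let $0\le b\le1$. While the pool has at least $K^b$ points, $J$ can be served without moving server $3$, at expected cost $\lesssim\Lambda(1.27(2-b)+\rho v_1(n-1))$. Here $n$ is the number of level-$1$ intervals of $J$ that have begun.
\end{lemma}

\begin{proof}
Use the two-server trial of Lemma~\ref{lem:static} with the rates $u_2=1.27$ and $u_1=\min\{\rho v_1,1.27\}$. If server $1$ alone suffices, the blank instruction for server $2$ gives loss $\lesssim\Lambda u_1n$, which is within the bound. Otherwise, each point of the pool has its own correct instruction for server $2$. Any one of them gives loss $\lesssim\Lambda(2u_2+u_1(n-1))$. Adding their probabilities lowers the loss by $u_2b\Lambda$.
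\end{proof}

The \emph{switch} is the request at which the pool falls below $K^b$ points. We treat the earlier sets of the current level-$1$ interval as part of this request. Let $n'$ count the level-$1$ intervals from the current one to the end of $J$. Then $n-1+n'$ is at most the number of level-$1$ intervals in $J$.

At the switch, call a point \emph{special} if it occurs in a branch of length at most $2$ of some level-$1$ interval of $J$. Call a pair $(p,q)$ \emph{linked} if some branch of length $3$ ends in $p$ and contains $q$. There are at most $2MK^2$ special points and at most $2MK^3$ linked pairs.

For a nonspecial $p$, let $\Gamma(p)$ be the set of labels of server $2$ that are feasible for $J$ through the switch, when server $3$ is at $p$. Then
\begin{equation}\label{eq:link}
\text{every }q\in\Gamma(p)\text{ is in the pool, or }(p,q)\text{ is linked.}
\end{equation}
Indeed, if $q$ is not in the pool, some trace must contain $p$. Since $p$ is not special, it is the third point of that trace, and so $q$ is one of the first two.

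For $x>2$ define
\[
b(x)=\max\{3-x,\Lambda^{-1/2}\},\qquad f(x)=\max\{(1.22+0.51b(x))\beta,\ 1.22(1+\beta)\}.
\]
For $x\le2$ put $f(x)=\psi$. This function is nonincreasing. Let $\Phi(x)=\int_0^xf$.

\begin{lemma}[Filtering]\label{lem:filter}
Suppose server $3$ is uniformly distributed on a set $Q$ of size $K^x$, where $x>2$, and the switch occurs with $b=b(x)$. Let $Q'\ne\emptyset$ consist of the nonspecial points of $Q$ that are feasible labels of server $3$ for $J$. The rest of $J$ can be served so that server $3$ ends uniformly distributed on $Q'$, at expected cost
\[
\lesssim\Lambda(3+1.25b+\rho v_1n')+f(x)\ln(|Q|/|Q'|).
\]
\end{lemma}

\begin{proof}
Use $u_1=\rho v_1$, $u_3=f(x)$, and $u_2=\min\{(3+1.25b)/b,\,u_3\}$. These are rates, since $1/\rho<0.18$, $1/1.22<0.82$, and
\[
\frac b{3+1.25b}+\frac1{1.22+0.51b}\le\frac{0.8b+0.82\cdot2.4}{2.4+b}\le0.82 .
\]
Put $\alpha=u_2/u_3$ and $D=3M^3K^b$, and set $\Gamma(p)=\emptyset$ for special $p$. By~\eqref{eq:link},
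\[
\sum_{p\in Q}|\Gamma(p)|\le K^b|Q|+2MK^3\le M^{-2}D|Q| .
\]
Give each $p\in Q$ the weight $\max\{D,|\Gamma(p)|\}^\alpha$, which is at most $D^\alpha(1+|\Gamma(p)|/D)$. The total weight $Z$ is at most $(1+M^{-2})D^\alpha|Q|$. Hence the normalized weights are within $M^{-2}$ of uniform in total variation, and we can give server $3$ this distribution at negligible cost.

With server $3$ at $p$, run the promotion of the following $2$-trial. Guess $q\in\Gamma(p)$. In every level-$1$ interval $I$, run the promoted $1$-trial that guesses a point of $P_I(\{p,q\})$. For $p\in Q'$, this $2$-trial survives with probability at least $s/|\Gamma(p)|$, where $s$ does not depend on $p$ and $u_2\ln(1/s)\lesssim u_1n'\Lambda$.

Thus every $p\in Q'$ ends with probability at least $s^\alpha/Z$. Trim to exactly this value. The loss is
\[
u_3\ln\frac{Z}{s^\alpha|Q'|}\lesssim u_2b\Lambda+u_1n'\Lambda+u_3\ln\frac{|Q|}{|Q'|}.\qedhere
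\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit} for $d=3$]
Fix a feasible labeling of the round, and let $p^*$ be its label for server $3$. The advice names two level-$2$ intervals, if they exist. The interval $J_1$ is the first whose pool becomes empty. The interval $J_2$ is the first, from $J_1$ on, at whose switch $p^*$ is special. The algorithm is as follows.
\begin{enumerate}
\item Before $J_1$, use Lemma~\ref{lem:wait} with $b=0$.
\item In $J_1$, wait with $b=1$. Unless $J_1=J_2$, continue after the switch with the trial described below. Let $Q$ be the set of nonspecial feasible labels of server $3$ at the end of $J_1$, and move server $3$ to a uniformly random point of $Q$.
\item While $|Q|=K^x>K^2$, wait with $b=b(x)$ in each later interval. If a switch occurs and the interval is not $J_2$, apply Lemma~\ref{lem:filter} and replace $Q$ by $Q'$.
\item Apply Lemma~\ref{lem:finish} to $Q$ as soon as $|Q|\le K^2$, or to the special points at the switch of $J_2$, whichever comes first.
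\end{enumerate}
Until the last step, $p^*$ remains in $Q$.

The trial in step 2 has rates $u_1=\rho v_1$ and $u_2=u_3=1.22(1+\beta)$. With probability $1/2$, it guesses a linked pair for servers $3$ and $2$, and lets server $1$ guess as in Lemma~\ref{lem:filter}. Otherwise it guesses a point $q$ of the pool for server $2$. It then treats servers $1$ and $3$ as in Lemma~\ref{lem:static}, on the sets that miss $q$. In this case the instruction of server $3$ has at most two ranks.

By~\eqref{eq:link}, and because the pool eventually empties, each $p\in Q$ has a correct guess that puts server $3$ at $p$. This guess has probability at least $M^{-O(1)}K^{-3}$, and different points have different guesses. Writing $|Q|=K^x$, the loss is
\[
\lesssim\Lambda\bigl(\rho v_1n'+u_3(3-x)\bigr)\lesssim\Lambda\bigl(\rho v_1n'+\Phi(3)-\Phi(x)\bigr).
\]

We now add up the costs, in units of $\Lambda$. The terms proportional to $\rho v_1$ total at most $\rho v_1N_1$. Apart from these, an ordinary interval in step 1 or 3 costs at most $\rho$ plus the decrease of $\Phi$, because $1.27(2-b)+3+1.25b<\rho$. If $J_1$ does not exist, we are done.

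If $J_1=J_2$, then waiting and finishing give the required bound provided that
\begin{equation}\label{eq:check1}
1.27+2\psi+\min\{\rho,2\psi\}\le\rho(1+\beta).
\end{equation}
Otherwise, $J_1$ costs $1.27+\Phi(3)-\Phi(x)$. If step 3 reaches $J_2$, waiting there costs $1.27(2-b)\le1.27+\Phi(x)-\Phi(2)$, for the value of $x$ at that time. Finishing costs $\Phi(\min\{x,2\})$ plus at most $\rho$ per remaining level-$2$ interval. The total is at most $\rho v_1N_1+\rho(N_2-1)+2.54+\Phi(3)$.

Up to a negligible term,
\[
\Phi(3)=2\psi+1.475\beta+\int_0^1\max\{0,\,1.22-0.51b\beta\}\,db\le2\psi+1.475\beta+1.46/\beta .
\]
So in this case it suffices that
\begin{equation}\label{eq:check2}
2.54+2\psi+1.475\beta+1.46/\beta\le\rho(1+\beta).
\end{equation}
Using $\rho>5.589$, inequalities~\eqref{eq:check1} and~\eqref{eq:check2} follow from the entries of this table. Each entry holds throughout the stated range.
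\[
\begin{array}{l|l|l|l}
\psi&\text{range}&\text{for }\eqref{eq:check1}&\text{for }\eqref{eq:check2}\\\hline
1.22(1+\beta)&\beta\ge1&1.27\le0.709(1+\beta)&1.46/\beta\le0.609+1.674\beta\\
2.16\beta&1.29\le\beta\le14&1.27\le1.269\beta&0.206\beta+1.46/\beta\le3.049\\
2\beta+2.25&\beta>14&5.77\le1.589\beta&1.451+1.46/\beta\le0.114\beta
\end{array}
\]
Thus the round costs $\lesssim\rho\Lambda(v_1N_1+N_2+\beta)$.
\end{proof}

\section{Concluding Remarks and Open Problems}

The worst weights for \RSP\ are not the most widely separated ones. If all consecutive weights differ by a factor greater than $8^k$, every cluster has one server. The proof of Theorem~\ref{thm:upper} then gives the ratio $(c/2+o(1))2^k$, which matches the lower bound of~\cite{ACS} for such weights. The additional factor $R/2$ arises when the two heaviest weights are comparable.

We have not determined the second-order term, or the exact ratio for a given $k$. Our algorithm computes its distributions by brute force, and it would be interesting to obtain the same ratio efficiently. Finally, our upper bound uses the revealed pattern. To apply it to weighted $k$-server through the composition theorem of~\cite{ACS}, one also needs an algorithm for constructing patterns, which we do not address.

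\begin{thebibliography}{99}
\bibitem{AC} N. Ayyadevara and A. Chiplunkar. The randomized competitive ratio of weighted $k$-server is at least exponential. ESA 2021.
\bibitem{ACS} N. Ayyadevara, A. Chiplunkar, and A. Sharma. A decomposition approach to the weighted $k$-server problem. FSTTCS 2024. arXiv:2410.06485.
\bibitem{BEK} N. Bansal, M. Eli\'a\v{s}, and G. Koumoutsos. Weighted $k$-server bounds via combinatorial dichotomies. FOCS 2017.
\bibitem{BMC} A. Bijoy, A. Mondal, and A. Chiplunkar. Weighted $k$-server admits an exponentially competitive algorithm. arXiv:2507.12130.
\bibitem{BB} A. Blum and C. Burch. On-line learning and the metrical task system problem. Machine Learning, 2000.
\bibitem{BCLL} S. Bubeck, M. B. Cohen, J. R. Lee, and Y. T. Lee. Metrical task systems on trees via mirror descent and unfair gluing. arXiv:1807.04404.
\bibitem{CV} A. Chiplunkar and S. Vishwanathan. Metrical service systems with multiple servers. Algorithmica, 2015.
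\bibitem{CL} C. Coester and J. R. Lee. Pure entropic regularization for metrical task systems. arXiv:1906.04270.
\bibitem{EG} P. Erd\H{o}s and T. Gallai. On the minimal number of vertices representing the edges of a graph. Publ. Math. Inst. Hungar. Acad. Sci., 1961.
\bibitem{FKL} A. Fiat, R. M. Karp, M. Luby, L. A. McGeoch, D. D. Sleator, and N. E. Young. Competitive paging algorithms. J. Algorithms, 1991.
\bibitem{FR} A. Fiat and M. Ricklin. Competitive algorithms for the weighted server problem. Theoret. Comput. Sci., 1994.
\bibitem{GVW} S. Geulen, B. V\"ocking, and M. Winkler. Regret minimization for online buffering problems using the weighted majority algorithm. COLT 2010.
\bibitem{Hwang} J. Hwang. Tight bounds for randomized generalized $k$-server on uniform metrics. arXiv:2610.37192.
\bibitem{MMS} M. S. Manasse, L. A. McGeoch, and D. D. Sleator. Competitive algorithms for on-line problems. STOC 1988.
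\bibitem{Seiden} S. Seiden. Unfair problems and randomized algorithms for metrical task systems. Inform. and Comput., 1999.
\bibitem{ST} D. D. Sleator and R. E. Tarjan. Amortized efficiency of list update and paging rules. Commun. ACM, 1985.
\end{thebibliography}

\appendix
\section{Lower Bound for \RSP}\label{sec:lower}

Put $K=n_{k-2}$ and $L=\lfloor K/3\rfloor$, and let $\beta$ be a positive integer. We first reduce to a game on graphs.

In the \emph{graph game}, a request is a bipartite graph with at least one edge. Its two sides consist of \emph{candidates} and \emph{helpers}. There are at most $L$ helpers, each of degree at most $L$. A light server of weight $1$ and a heavy server of weight $\beta$ must occupy the ends of an edge, in either order.

The requests are divided into announced \emph{intervals}, within which edges are only deleted. A \emph{round} consists of $N$ intervals, and some candidate must have an edge at the end of every one of them.

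\subsection*{Simulating the graph game}

\begin{fact}[\cite{BEK}; see also {\cite[Fact 2]{ACS}}]\label{fact:sets}
Let $\ell\ge1$. Every set $P$ of $n_\ell$ points has a family of subsets of size $n_{\ell-1}$ with no common point, such that for every $p\in P$ there is a $q\in P$ for which $\{p,q\}$ meets every member of the family.
\end{fact}

\begin{lemma}\label{lem:simulate}
Suppose a random round has a bounded number of requests, and every deterministic online algorithm pays at least $X$ on it in expectation, from any initial configuration. Then the randomized competitive ratio of \RSP\ is at least $X/(N+\beta)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a large integer. Use the weights $w_\ell=\gamma^{\ell-k+1}$ for $\ell<k$, and $w_k=\beta$.

For $|P|=n_\ell$ and $\ell\le k-2$, define a request sequence $\sigma_\ell(P)$ that forms one level-$\ell$ interval. The sequence $\sigma_0(P)$ requests the point of $P$. For $\ell\ge1$, list $\sigma_{\ell-1}(P')$ for all members $P'$ of the family in Fact~\ref{fact:sets}, and repeat this list $\gamma$ times. By induction, this interval is $\{p\}$-feasible for every $p\in P$, and its pattern costs $O_k(w_\ell)$.

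If no server heavier than $\ell$ starts in $P$, then serving $\sigma_\ell(P)$ costs at least $w_{\ell+1}$. This is clear if $\ell=0$ or if a heavier server moves. Otherwise, in each repetition server $\ell$ either moves or misses some $P'$. By induction, each repetition then costs at least $w_\ell$.

Now consider a graph with helper set $H$. For every $Y\subseteq H$ with $|Y|\le2$, take the set consisting of $H\setminus Y$ and the neighbors of $Y$. It has at most $K$ points and meets every edge. If $\{a,b\}$ is not an edge, it misses the set for $Y=H\cap\{a,b\}$. Pad each set to size $K$ in three ways, using three disjoint supplies of dummy points. A pair that is not an edge still misses one of the padded sets.

A \emph{pass} lists $\sigma_{k-2}(P)$ for all padded sets $P$. We \emph{present} the graph by $2(\beta+1)$ passes. The intervals and rounds of the game become levels $k-1$ and $k$ of the pattern. This pattern is feasible: label a round with its surviving candidate, and each interval with a remaining neighbor of that candidate. It costs $N+\beta+o(1)$ per round as $\gamma\to\infty$.

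From an algorithm for \RSP\ we derive one for the graph game. If the two heaviest servers occupy an edge at some moment of a presentation, choose that edge. Otherwise choose any edge. In the latter case every pass costs at least $1$, so the presentation pays for the derived moves both into and out of the chosen edge. All other derived moves are covered by the triangle inequality. Thus the derived algorithm pays no more than the original, up to an additive constant. Repeat independent rounds, apply Yao's principle, and let $\gamma\to\infty$.
\end{proof}

\subsection*{One interval}

Fix a small $\varepsilon>0$ and an integer $\beta\ge2R^2/\varepsilon^3$. Asymptotic notation now refers to $L\to\infty$. For $\varepsilon\le x\le2-\varepsilon$, put
\[
r=\min\{1,2-x\},\qquad \Delta=\frac{(R-r)^2}{\beta r}\le\varepsilon .
\]

\begin{lemma}\label{lem:hard}
Given $\lceil L^x\rceil$ candidates, there is a random interval with a bounded number of requests, at the end of which at least $\lceil L^{x-\Delta}\rceil$ candidates have an edge. Every online algorithm pays at least $(1-\varepsilon-o(1))(1-1/\beta)(R^2/r)\ln L$ on it in expectation.
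\end{lemma}

\begin{proof}
Divide the candidates into as few groups of size at most $L$ as possible. Give each group its own $\Omega(L^r)$ helpers, using at most $L$ helpers in total. Join each candidate to all helpers of its group.

Give every vertex an independent Poisson clock of rate $1$. When the clock of a helper rings, delete all its edges. When the clock of a candidate rings, perform a \emph{burst} while the clocks are paused. The burst has an exponential duration of mean $\beta$, during which each edge at the candidate is deleted independently at rate $1$. Request the initial graph, and the graph after each deletion.

Run the clocks until time $t$, where
\[
t=(1-\varepsilon)\frac{R^2\ln L}{r\beta},\qquad s=(1-\varepsilon)\frac{r\ln L}{\beta}.
\]
Stop early if the next deletion would leave fewer than $\lceil L^{x-\Delta}\rceil$ candidates with an edge.

\emph{An early stop is unlikely.} Consider the process without stopping. Since $t\le(\varepsilon r/2)\ln L$, a Chernoff bound shows that with probability $1-o(1)$ every group has at least $L^{(1-\varepsilon)r}=e^{\beta s}$ helpers whose clocks never ring. Condition on helper clocks with this property. The candidates are now independent. A candidate whose bursts last at most $\beta s$ in total keeps an edge with probability at least $1/2$.

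Write $\pi_\mu(j)=e^{-\mu}\mu^j/j!$. A sum of $j$ exponential variables of mean $1$ is at most $s$ with probability at least $\pi_s(j)$. So the total duration is at most $\beta s$ with probability at least
\[
\sum_j\pi_t(j)\pi_s(j)=e^{-(\sqrt t-\sqrt s)^2}\sum_j\pi_{\sqrt{ts}}(j)^2\ge\frac{L^{-(1-\varepsilon)\Delta}}{8\sqrt{ts}+4}.
\]
The inequality uses Cauchy--Schwarz and the fact that a Poisson variable of mean $\mu$ is at most $2\mu$ with probability at least $1/2$. Thus the expected number of surviving candidates is at least $L^{x-\Delta+\varepsilon\Delta-o(1)}$. A second Chernoff bound shows that an early stop has probability $o(1)$.

\emph{The cost of an algorithm.} By postponing moves, we may assume that the algorithm moves only when its edge is deleted. Charge it an additional $\beta$ for an early stop, and count this as a move of the heavy server. The clock at the heavy server's vertex rings at rate $1$. If that vertex is a helper, the algorithm pays at least $\beta$.

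Suppose it is a candidate. Let $Y$ be the number of edges the algorithm occupies during the burst before the heavy server moves. By memorylessness, each of these edges outlives the burst with conditional probability $1/(\beta+1)$. So the heavy server stays put with probability at most $\mathbb E[Y]/(\beta+1)$. The expected cost of the burst is at least
\[
\mathbb E[Y]-1+\beta\Bigl(1-\frac{\mathbb E[Y]}{\beta+1}\Bigr)\ge\beta-1 .
\]
The expected running time is $(1-o(1))t$. Hence the algorithm pays at least $(1-o(1))(\beta-1)t-\beta$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start with $x_1=2-\varepsilon$. While $x_i\ge\varepsilon$, play the interval of Lemma~\ref{lem:hard} with parameters $x_i,r_i,\Delta_i$. Then set $x_{i+1}=x_i-\Delta_i$, and keep $\lceil L^{x_{i+1}}\rceil$ of the surviving candidates. This produces a round whose number $N$ of intervals depends only on $\varepsilon$ and $\beta$.

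By the definition of $\Delta_i$ and~\eqref{eq:R},
\[
\sum_{i=1}^N\frac{R^2}{r_i}=RN+R\beta\sum_{i=1}^N\frac{\Delta_i}{R-r_i}\ge RN+R\beta(1-O(\varepsilon)),
\]
since the last sum is a Riemann sum with mesh at most $\varepsilon$. Lemma~\ref{lem:simulate} now gives a competitive ratio of at least $(R-O(\varepsilon)-o(1))\ln L$. Finally, $\ln L=c2^{k-2}+O(1)$, and $\varepsilon$ is arbitrary.
\end{proof}

\end{document}
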